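\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{question}{Question}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{st}
\DeclareMathOperator{\Rist}{rst}
\DeclareMathOperator{\Lc}{L}
\DeclareMathOperator{\Rc}{R}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{Engel elements of infinite order in weakly branch groups}
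\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez-Alcober, Noce and Tracey proved that the left Engel elements of finite order in a weakly branch group are $p$-elements for a single prime $p$, and asked whether left Engel elements of infinite order can occur. We show that they can, even in finitely generated Engel groups: for every prime $p$, there is a three-generator weakly branch Engel group on the $p$-adic tree that maps onto $\Z$. We also prove a structure theorem with no assumption on the orders of the elements. It shows that the left Engel elements of any weakly branch group generate a residually-$p$ group, and that they are trivial if the group is virtually torsion-free. Finally, we determine the countable groups that embed in weakly branch Engel groups.
\end{abstract}

\maketitle

\section{Introduction}

Branch and weakly branch groups are groups of automorphisms of rooted trees which contain many elements of small support. They include the periodic groups of Grigorchuk and of Gupta and Sidki, and also many torsion-free groups; see \cite{BGS} for an overview and Section~\ref{sec:trees} for the definitions. In this paper we study their Engel elements, with particular attention to those of infinite order.

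For elements $g$ and $x$ of a group $G$, put $[g,_0x]=g$ and $[g,_{k+1}x]=[[g,_kx],x]$. The element $x$ is \emph{left Engel} if for every $g\in G$ there is a $k$ with $[g,_kx]=1$, and it is \emph{bounded} left Engel if $k$ can be chosen independently of $g$. The element $g$ is \emph{right Engel} if for every $x\in G$ there is a $k$ with $[g,_kx]=1$. The sets of left and right Engel elements are denoted by $\Lc(G)$ and $\Rc(G)$, and $G$ is an \emph{Engel group} if $\Lc(G)=G$. One always has $\Rc(G)^{-1}\subseteq\Lc(G)$. By a theorem of Baer, if $G$ is finite then $\Lc(G)$ is the Fitting subgroup and $\Rc(G)$ is the hypercentre \cite[12.3.1 and 12.3.7]{Rob}.

Bartholdi \cite{Bar} showed that the left Engel elements of the first Grigorchuk group are its elements of order at most $2$. Further particular groups were treated in \cite{FGN,NT}. The general theory is due to Fern\'andez-Alcober, Noce and Tracey \cite{FNT}. Their Theorem~A says that a weakly branch group $G$ has no non-trivial bounded left Engel elements. It also says that, if $\Lc(G)$ has a non-trivial element of finite order, then for some prime $p$ all such elements are $p$-elements and some rigid level stabilizer $\Rist_G(n)$ is a $p$-group. Their Theorem~B says that a branch group with $\Lc(G)\ne1$ is periodic. Later, Petschick \cite{Pet1} constructed finitely generated Engel branch groups, which are therefore periodic.

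These results leave open whether a weakly branch group can have left Engel elements of infinite order. This is Question~1 of \cite{FNT}. We answer it affirmatively, in a strong form.

\begin{theorem}\label{thm:example}
For every prime $p$ and every $d\ge1$, there is a weakly branch group $G$ acting on the $p$-adic tree with the following properties:
\begin{enumerate}
\item $G$ is generated by $d+2$ elements, and all its $d$-generator subgroups are nilpotent.
\item $G$ is an Engel group.
\item $G$ maps onto $\Z$.
\end{enumerate}
\end{theorem}

In particular, Theorem~B of \cite{FNT} does not extend to weakly branch groups, even to finitely generated ones. Nevertheless, a single prime governs all the left Engel elements, whatever their orders.

\begin{theorem}\label{thm:structure}
Let $G$ be a weakly branch group with $\Lc(G)\ne1$. Then there is a unique prime $p$ for which the following hold:
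\begin{enumerate}
\item $\langle\Lc(G)\rangle$ acts as a $p$-group on every level of the tree.
\item For some $n$, every soluble or linear homomorphic image of $\Rist_G(n)$ is a $p$-group.
\item Every finite $p$-group embeds in every rigid vertex stabilizer of $G$.
\end{enumerate}
\end{theorem}

Part (i) has the following converse.

\begin{theorem}\label{thm:converse}
Let $Q$ be an infinite group having a descending sequence of normal subgroups of $p$-power index with trivial intersection. Then there is a weakly branch group $G=N\rtimes Q$ acting on the $p$-adic tree such that $N$ is a locally finite $p$-group,
\[
\Lc(G)=N\Lc(Q)\qquad\text{and}\qquad\Rc(G)=N\Rc(Q).
\]
\end{theorem}

Under several natural conditions, part (ii) of Theorem~\ref{thm:structure} can be strengthened.

\begin{theorem}\label{thm:periodic}
Let $G$ and $p$ be as in Theorem~\ref{thm:structure}. Then $\Rist_G(n)$ is a $p$-group for some $n$ in each of the following cases:
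\begin{enumerate}
\item Infinitely many rigid level stabilizers of $G$ are finitely generated. In this case $\Lc(G)$ consists of $p$-elements.
\item $\Lc(G)$ is a subgroup.
\item $\Rc(G)\ne1$. In this case $G$ itself acts as a $p$-group on every level.
\end{enumerate}
\end{theorem}

Thus the question in \cite{FNT} has a negative answer for groups with finitely generated rigid stabilizers. We have not been able to decide whether the first conclusion of Theorem~\ref{thm:periodic} holds without any extra hypothesis.

\begin{question}
If $G$ is weakly branch and $\Lc(G)\ne1$, must $\Rist_G(n)$ be periodic for some $n$?
\end{question}

We also record some applications.

\begin{corollary}\label{cor:applications}
The following hold:
\begin{enumerate}
\item If $G$ is a virtually torsion-free weakly branch group, then $\Lc(G)=1$.
\item Let $G$ be self-similar and weakly regular branch over a normal subgroup $K$. If there is no prime $p$ for which $K/K'$ is a $p$-group, then $\Lc(G)=1$.
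\item A countable group embeds in a weakly branch Engel group if and only if it is an Engel group and is residually a finite $p$-group for some prime $p$.
\end{enumerate}
\end{corollary}

The groups in Theorems~\ref{thm:example} and \ref{thm:converse} are split extensions of locally finite groups. Weakly branch groups with prescribed quotients, including finitely generated ones with a free quotient, have recently been constructed by Petschick \cite{Pet2}. Our groups are in a similar spirit, and like the classical examples they use a directed automorphism to achieve finite generation. The additional difficulty here is to keep the Engel property. For this we need a transitive action of a finitely generated Engel group in which every element has only finite orbits, while some element has orbits of unbounded length. We obtain it from Golod's nil algebras \cite{Gol} in characteristic zero.

In Section~\ref{sec:trees} we fix our notation and build two families of weakly branch groups. Section~\ref{sec:products} contains the results on Engel elements that do not involve trees. Theorems~\ref{thm:example} and \ref{thm:converse} are proved in Section~\ref{sec:infinite}. Left Engel elements of general weakly branch groups are studied in Section~\ref{sec:left}, and right Engel elements in Section~\ref{sec:right}.

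\vspace{8pt}

\noindent
\textit{Notation and terminology.}
Groups act on the right, $g^x=x^{-1}gx$ and $[g,x]=g^{-1}g^x$. A $p$-group is a group, not necessarily finite, whose elements all have $p$-power order. A linear group is a subgroup of $\mathrm{GL}_r(k)$ for some $r$ and some field $k$. Rings and algebras need not have an identity.

\section{Automorphisms of rooted trees}\label{sec:trees}

Let $\T$ be a spherically homogeneous rooted tree in which every vertex has finitely many, and at least two, immediate descendants. If this number is always $p$, then $\T$ is the \emph{$p$-adic tree}. We write $\T_v$ for the subtree with root $v$. A \emph{ray} is a sequence $\eta=(\eta_1,\eta_2,\ldots)$ of consecutive vertices, with $\eta_n$ on level $n$, and $\partial\T$ is the set of all rays. The \emph{label} of an automorphism at $v$ is the permutation describing how it maps the immediate descendants of $v$.

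Let $G\le\Aut\T$. The pointwise stabilizer of level $n$ is $\St_G(n)$, and $G$ \emph{acts as a $p$-group on every level} if all the quotients $G/\St_G(n)$ are $p$-groups. The \emph{rigid stabilizer} $\Rist_G(v)$ consists of the elements of $G$ that fix all vertices outside $\T_v$. The rigid stabilizers of the vertices of level $n$ generate their direct product $\Rist_G(n)$, and
\begin{equation}\label{eq:conj}
\Rist_G(v)^g=\Rist_G(vg)\qquad\text{for all $g\in G$.}
\end{equation}
The group $G$ is \emph{weakly branch} if it is transitive on every level and $\Rist_G(n)\ne1$ for all $n$. It is \emph{branch} if in addition every $\Rist_G(n)$ has finite index.

\begin{Lemma}\label{lem:centralizer}
Let $G$ be weakly branch. If $g\in G$ centralizes $\Rist_G(v)$, then $g$ fixes every vertex of $\T_v$.
\end{Lemma}

\begin{proof}
If $w\in\T_v$, then $\Rist_G(wg)=\Rist_G(w)\ne1$ by \eqref{eq:conj}. Hence $wg=w$.
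\end{proof}

We shall obtain actions on trees from chains of subgroups.

\begin{Lemma}\label{lem:coset}
Let $Q=K_0\ge K_1\ge\cdots$ be subgroups, each of which contains a normal subgroup of $Q$ of $p$-power index. Suppose that $K=\bigcap_nK_n$ has infinite index. Then $Q$ acts on the $p$-adic tree, transitively and as a $p$-group on every level, in such a way that $K$ is the stabilizer of a ray and the core of $K$ is the kernel.
\end{Lemma}

\begin{proof}
Delete repetitions and refine the chain inside finite $p$-quotients of $Q$, so that $|K_n:K_{n+1}|=p$ for all $n$. The right cosets of the $K_n$, ordered by inclusion, form a $p$-adic tree. The ray $(K_1,K_2,\ldots)$ has stabilizer $K$, and the kernel is the intersection of the conjugates of all the $K_n$.
\end{proof}

In the rest of this section, $\U$ is the $p$-adic tree and $Q\le\Aut\U$ acts transitively and as a $p$-group on every level. We define a new $p$-adic tree $\T$. Its vertices are the pairs $(\alpha,z)$, where $z\in\F_p^{\,n}$ for some $n\ge0$ and $\alpha$ is a vertex of $\U$ of level $n$ or $n+1$. In the first case the immediate descendants of $(\alpha,z)$ are obtained by replacing $\alpha$ with one of its immediate descendants. In the second case they are obtained by appending a letter to $z$. Thus
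\[
\partial\T=\partial\U\times Z,\qquad\text{where }Z=\F_p^{\,\N}.
\]
We regard $Q$ as a subgroup of $\Aut\T$ acting on the first coordinate, and we call $\{\eta\}\times Z$ the \emph{fibre} over $\eta$.

For $n\ge1$, let $c_n$ be the permutation of $Z$ that adds $1$ to $z_n$ if $z_1=\cdots=z_{n-1}=0$, and fixes all other sequences. Put $c_\infty=1$. The group $P_n=\langle c_1,\ldots,c_n\rangle$ is the iterated wreath product of $n$ copies of $C_p$. It acts transitively on the first $n$ coordinates and leaves the other coordinates unchanged. If $n<j<\infty$, then $c_j$ only moves sequences that begin with $0^n$, and so
\begin{equation}\label{eq:wreath}
\langle P_n,c_j\rangle\cong C_p\wr P_n,
\end{equation}
where the wreath product is formed with respect to the action on $\F_p^{\,n}$.

\begin{Definition}
An action of a group $S$ on a $p$-group $N$ is \emph{locally $p$-finite} if every finite subset of $N$ lies in a finite $S$-invariant subgroup on which $S$ induces a $p$-group of automorphisms.
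\end{Definition}

For a vertex $\alpha$ of $\U$ of level $n\ge1$, let $c_\alpha\in\Aut\T$ have the label $i\mapsto i+1$ at $(\alpha,0^{n-1})$ and trivial labels elsewhere. It acts as $c_n$ on the fibres over the rays through $\alpha$, and trivially on the other fibres.

\begin{Proposition}\label{prop:finitary}
Let $N$ be generated by all the $c_\alpha$. Then $N$ is a locally finite $p$-group on which $Q$ acts locally $p$-finitely, and $\langle N,Q\rangle=N\rtimes Q$ is weakly branch.
\end{Proposition}

\begin{proof}
We have $c_\alpha^{\,q}=c_{\alpha q}$ for $q\in Q$, and $N\cap Q=1$ because $N$ preserves every fibre. The $c_\alpha$ with $\alpha$ of level at most $n$ generate a subgroup of a direct product of $p^n$ copies of $P_n$. This subgroup is normalized by $Q$ and centralized by the stabilizer in $Q$ of level $n$ of $\U$, which proves the first claim.

On each fibre, $N$ induces a group containing every $P_n$. Since $Q$ is transitive on the levels of $\U$, it follows that $NQ$ is transitive on the levels of $\T$. Finally, $c_\alpha$ is a non-trivial element of the rigid stabilizer of $(\alpha,0^{n-1})$.
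\end{proof}

The second construction preserves finite generation. For $\eta,\omega\in\partial\U$, let $\delta(\eta,\omega)$ be the least $n$ with $\eta_n\ne\omega_n$, and put $\delta(\omega,\omega)=\infty$. Define
\[
(\eta,z)\,b_\omega=(\eta,\,z\,c_{\delta(\eta,\omega)}).
\]
This is the automorphism of $\T$ with label $i\mapsto i+1$ at the vertices $(\alpha,0^{n-1})$, where $n\ge1$ and $\alpha\ne\omega_n$ has the same parent as $\omega_n$, and with trivial labels elsewhere.

\begin{Proposition}\label{prop:directed}
Let $\Omega$ be an orbit of $Q$ on $\partial\U$, let $B=\langle b_\omega\mid\omega\in\Omega\rangle$, and let $G=\langle B,Q\rangle$. Then the following hold:
\begin{enumerate}
\item $G=B\rtimes Q$, and $G=\langle Q,b_\omega\rangle$ for any $\omega\in\Omega$.
\item $G$ is weakly branch.
\item $B$ is a locally finite $p$-group. If all orbits of a subgroup $S\le Q$ on $\Omega$ are finite, then $S$ acts locally $p$-finitely on $B$.
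\end{enumerate}
\end{Proposition}

\begin{proof}
(i) We have $b_\omega^{\,q}=b_{\omega q}$ for $q\in Q$, and $B$ preserves every fibre.

(ii) Fix $\omega\in\Omega$. Every vertex of $\U$ lies on a ray in $\Omega$, so for every $n\ge1$ there is $\omega'\in\Omega$ with $\delta(\omega,\omega')=n$. Hence the group induced by $B$ on the fibre over $\omega$ contains every $P_n$, and $G$ is transitive on the levels of $\T$.

Now choose $\omega'\in\Omega$ with $\delta(\omega,\omega')=n+1$. If $\eta_n\ne\omega_n$, then $\delta(\eta,\omega)=\delta(\eta,\omega')$, and $b_\omega$ and $b_{\omega'}$ agree on the fibre over $\eta$. If $\eta_n=\omega_n$, then each of them acts on this fibre as some $c_j$ with $j>n$, and so only moves sequences beginning with $0^n$. Therefore $b_\omega b_{\omega'}^{-1}$ lies in the rigid stabilizer of $(\omega_n,0^n)$. It is non-trivial, since it acts as $c_{n+1}$ on the fibre over $\omega'$.

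(iii) Let $\Delta\subseteq\Omega$ be finite, and put $B_\Delta=\langle b_\omega\mid\omega\in\Delta\rangle$. Choose $n$ such that the vertices $\omega_n$, for $\omega\in\Delta$, are distinct. For every ray $\eta$, at most one $\omega\in\Delta$ satisfies $\delta(\eta,\omega)>n$. By \eqref{eq:wreath}, the group induced by $B_\Delta$ on the fibre over $\eta$ embeds in $C_p\wr P_n$. So $B_\Delta$ is separated by homomorphisms to one fixed finite $p$-group. As $B_\Delta$ is finitely generated, there are only finitely many such homomorphisms, and $B_\Delta$ is a finite $p$-group.

If $S$ has finite orbits on $\Omega$, every finite subset of $B$ lies in some $B_\Delta$ with $\Delta$ finite and $S$-invariant. For $n$ as above, the stabilizer in $S$ of level $n$ of $\U$ fixes $\Delta$ pointwise. Hence it centralizes $B_\Delta$, and it has $p$-power index in $S$.
\end{proof}

\section{Engel elements in direct and semidirect products}\label{sec:products}

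We begin with the lemma that transfers Engel properties to the groups just constructed.

\begin{Lemma}\label{lem:transfer}
Let $G=N\rtimes Q$, where $N$ is a locally finite $p$-group. Then the following hold:
\begin{enumerate}
\item If $S\le Q$ is nilpotent and acts locally $p$-finitely on $N$, then $NS$ is locally nilpotent.
\item If every cyclic subgroup of $Q$ acts locally $p$-finitely on $N$, then $\Lc(G)=N\Lc(Q)$ and $\Rc(G)=N\Rc(Q)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) A finite subset of $NS$ lies in $MS$ for some finite $S$-invariant subgroup $M\le N$ such that $S/C_S(M)$ is a $p$-group. The normal subgroups $M$ and $C_S(M)$ of $MS$ intersect trivially. So $MS$ embeds in the direct product of $S$ and the finite $p$-group $MS/C_S(M)$, and it is nilpotent.

(ii) Let $x,y\in G$, and suppose that $[x,_ky]\in N$ for some $k$. If $y\in Nq$ with $q\in Q$, then $[x,_ky]$ and $y$ lie in $N\langle q\rangle$, which is locally nilpotent by (i). Hence $[x,_jy]=1$ for some $j$. Thus an element is left or right Engel in $G$ exactly when its image in $G/N$ is.
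\end{proof}

We now turn to a left Engel element that permutes the factors of a direct product cyclically. This situation was studied in \cite[Lemmas 3.1 and 3.4]{FNT}, where wreath products of cyclic groups are treated and the centralizer of the element is shown to be periodic. The point of the next two lemmas is that the element may have infinite order and may act non-trivially on a factor when it returns to it.

\begin{Lemma}\label{lem:abelian}
Let $A=A_0\oplus\cdots\oplus A_{\ell-1}$ be an abelian group, and let $f$ be an automorphism with $A_if=A_{i+1}$, the indices being read modulo $\ell$. If every element of $A$ is annihilated by a power of $f-1$, then $A$ is a $p$-group for every prime $p$ dividing $\ell$.
\end{Lemma}

\begin{proof}
Let $a\in A_0$, and let $I=\{P\in\Z[t]\mid aP(f)=0\}$. This ideal contains $(t-1)^k$ for some $k$. Given $P\in I$, write $P=P_0+\cdots+P_{\ell-1}$, where $P_i$ collects the terms whose degree is congruent to $i$ modulo $\ell$. Since $aP_i(f)\in A_i$, every $P_i$ lies in $I$.

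Let $\zeta$ be a primitive $p$th root of unity, and let $J$ be the ideal of $\Z[\zeta][t]$ generated by $I$. As $\Z[\zeta]$ has a $\Z$-basis containing $1$, we have $J\cap\Z[t]=I$. For $P\in I$ we get $P(\zeta t)=\sum_i\zeta^iP_i(t)\in J$. So $J$ contains both $(t-1)^k$ and $(\zeta t-1)^k$, and hence it contains
\[
\bigl((\zeta t-1)-\zeta(t-1)\bigr)^{2k}=(\zeta-1)^{2k}.
\]
Since $\zeta-1$ divides $p$, it follows that $p^{2k}\in I$, that is, $p^{2k}a=0$.
\end{proof}

\begin{Lemma}\label{lem:power}
Let $f\in\Lc(H)$, and let $D\le H$ be normalized by $f$. If $C_D(f)$ is a $p$-group, then every element of $D$ commutes with $f^{p^a}$ for some $a\ge0$.
\end{Lemma}

\begin{proof}
For $g\in D$, we use induction on the least $k$ with $[g,_kf]=1$. The case $k=0$ is trivial. Otherwise $c=[g,f]$ commutes with some $u=f^{p^a}$. Then $u$ commutes with $f^g=fc^{-1}$, and so $gug^{-1}$ commutes with $f$. Consequently $z=u^{-1}gug^{-1}$ lies in $C_D(f)$. If $z$ has order $p^b$, then
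\[
gu^{p^b}g^{-1}=(uz)^{p^b}=u^{p^b}.\qedhere
\]
\end{proof}

In part (iv) below we use Gruenberg's theorem \cite{Gru}: the left Engel elements of a linear group form its Hirsch--Plotkin radical, that is, its largest locally nilpotent normal subgroup.

\begin{Proposition}\label{prop:cyclic}
Let $f\in\Lc(H)$, let $\ell\ge2$, and put $h=f^\ell$. Suppose that $1\ne V\le H$ is normalized by $h$, and that $V,V^f,\ldots,V^{f^{\ell-1}}$ generate their direct product $D$. Then $\ell$ is a power of a prime $p$, and the following hold:
\begin{enumerate}
\item If $Y\trianglelefteq X\le V$ are normalized by $h$ and $X/Y$ is abelian, then $X/Y$ is a $p$-group.
\item $C_V(h)$ and $C_D(f)$ are isomorphic non-trivial $p$-groups.
\item Every element of $D$ commutes with $f^{p^a}$ for some $a\ge0$.
\item Every soluble or linear homomorphic image of $V$ is a $p$-group.
\end{enumerate}
\end{Proposition}

\begin{proof}
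For the moment, let $p$ be any prime divisor of $\ell$. Part (i) follows by applying Lemma~\ref{lem:abelian} to the direct product of the groups $X^{f^i}/Y^{f^i}$, for $0\le i<\ell$.

The elements of $C_D(f)$ are the products $c\,c^f\cdots c^{f^{\ell-1}}$ with $c\in C_V(h)$, so $C_D(f)\cong C_V(h)$. If $1\ne g\in V$, then the last non-trivial term of the sequence $[g,_kf]$ lies in $C_D(f)$, so these groups are non-trivial. They are $p$-groups, by (i) applied to the cyclic subgroups of $C_V(h)$. This proves (ii), and it shows that $\ell$ has only one prime divisor. Part (iii) now follows from Lemma~\ref{lem:power}.

To prove (iv), let $\varphi\colon V\to M$ be a homomorphism, where $M$ is soluble or linear, and let $g\in V$. By (iii), $g$ commutes with $f^q$ for some power $q$ of $p$. Put
\[
X=\langle g^{h^i}\mid i\in\Z\rangle\qquad\text{and}\qquad Y=\bigcap_{i=0}^{q-1}(X\cap\ker\varphi)^{h^i}.
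\]
Since $f^q$ centralizes $X$, both subgroups are normalized by $h$, and $X/Y$ embeds in a direct product of $q$ copies of $M$. It is enough to show that $gY$ is a $p$-element. If $M$ is soluble, this follows from (i) applied to the derived series of $X/Y$.

If $M$ is linear, then so is $E=\prod_{i=0}^{\ell-1}X^{f^i}/Y^{f^i}$. The automorphism $\bar f$ of $E$ induced by $f$ has order dividing $q$. Hence $W=E\rtimes\langle\bar f\rangle$ is linear, and $\bar f\in\Lc(W)$. By Gruenberg's theorem, $\bar f$ lies in the Hirsch--Plotkin radical of $W$. The $p$-elements of this radical form a normal subgroup of $W$, so $[gY,\bar f]$ is a $p$-element. Its first component is $g^{-1}Y$, and the result follows.
\end{proof}

\section{Weakly branch groups with Engel elements of infinite order}\label{sec:infinite}

Theorem~\ref{thm:converse} follows at once from the preceding sections.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
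By Lemma~\ref{lem:coset}, $Q$ acts faithfully on the $p$-adic tree, transitively and as a $p$-group on every level. Now apply Proposition~\ref{prop:finitary} and Lemma~\ref{lem:transfer}(ii).
\end{proof}

Taking $Q=\Z$ and using Lemma~\ref{lem:transfer}(i), we already obtain a locally nilpotent weakly branch group with elements of infinite order. This group is not finitely generated. For Theorem~\ref{thm:example} we need a suitable input for Proposition~\ref{prop:directed}.

Recall the Golod--Shafarevich criterion (see \cite[Section 2]{Ers}). Let $\mathcal R$ be a set of homogeneous elements of degree at least $2$ in the free associative algebra on $m$ generators over a field. If
\[
1-m\tau+\sum_{r\in\mathcal R}\tau^{\deg r}<0\qquad\text{for some }\tau\in(0,1),
\]
then the quotient by the ideal generated by $\mathcal R$ is infinite-dimensional. The next lemma is a slight variant of Golod's construction \cite{Gol}. For a graded ring $A$, the symbols $A_{>n}$ and $A_{\le n}$ denote the sums of the corresponding homogeneous components.

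\begin{Lemma}\label{lem:golod}
For every $m\ge2$, there is an infinite-dimensional graded $\Q$-algebra $A=\bigoplus_{j\ge1}A_j$, generated by a basis $x_1,\ldots,x_m$ of $A_1$, in which any elements $a_1,\ldots,a_{m-1}\in A$ and $a_m\in A_{>1}$ generate a nilpotent subalgebra.
\end{Lemma}

\begin{proof}
Since $(m-1)/m+1/m^2<1$, we can choose $\tau\in(1/m,1)$ with $\theta=(m-1)\tau+\tau^2<1$. Let $F$ be the free associative $\Q$-algebra without identity on $x_1,\ldots,x_m$. Enumerate the countably many tuples $(a_1,\ldots,a_m)$ in $F$ with $a_m\in F_{>1}$, and choose integers $n_s\ge2$ such that
\[
\sum_{s\ge1}\frac{\theta^{n_s}}{1-\tau}<m\tau-1.
\]
For the $s$th tuple, put into $\mathcal R$ the non-zero homogeneous components of all products of $n_s$ of its entries. A product in which the last entry is used $e$ times has no components of degree less than $n_s+e$. It therefore contributes at most $\tau^{n_s+e}/(1-\tau)$ to $\sum_{r\in\mathcal R}\tau^{\deg r}$. The total contribution of the $s$th tuple is at most $\theta^{n_s}/(1-\tau)$, and so the criterion applies to $A=F/(\mathcal R)$.
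\end{proof}

\begin{Proposition}\label{prop:action}
Let $p$ be a prime and let $d\ge1$. There is a $(d+1)$-generator group $Q$ of automorphisms of the $p$-adic tree $\U$, acting transitively and as a $p$-group on every level, and an orbit $\Omega$ of $Q$ on $\partial\U$, such that the following hold:
\begin{enumerate}
\item $Q$ is an Engel group.
\item Every $d$-generator subgroup of $Q$ is nilpotent, and all its orbits on $\Omega$ are finite.
\item $Q$ maps onto $\Z$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Take $A$ as in Lemma~\ref{lem:golod} with $m=d+1$, and let $\Lambda=\bigoplus_{j\ge1}\Lambda_j$ be the subring generated by $x_1,\ldots,x_m$. Then $\Lambda$ is nil, and $\Lambda_j$ is a free abelian group of rank $\dim A_j$. For every subring $\Sigma$ of $\Lambda$, the set $1+\Sigma$ is a group, which is nilpotent if $\Sigma$ is nilpotent. Put
\[
g_i=1+x_i\qquad\text{and}\qquad\Gamma=\langle g_1,\ldots,g_m\rangle.
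\]
All $d$-generator subgroups of $\Gamma$ are nilpotent. Also, for $x,y\in\Gamma$ we have $[x,y]\in1+\Lambda_{>1}$, so $\langle y,[x,y]\rangle$ is nilpotent. Hence $\Gamma$ is an Engel group.

Consider the subring $\Lambda^*=\bigoplus_{j\ge1}p^j\Lambda_j$ and the subgroups
\[
K_n=\Gamma\cap(1+\Lambda^*+\Lambda_{>n}),\qquad K=\bigcap_{n\ge0}K_n=\Gamma\cap(1+\Lambda^*).
\]
We have $K_0=\Gamma$. The ideal $p^n\Lambda+\Lambda_{>n}$ has $p$-power index in $\Lambda$ and is contained in $\Lambda^*+\Lambda_{>n}$. So $K_n$ contains a normal subgroup of $\Gamma$ of $p$-power index. Let $C$ be the core of $K$ in $\Gamma$.

We claim that $\Gamma/C$ maps onto $\Z$. The ring $\Lambda/p\Lambda$ is an infinite-dimensional nil algebra over $\F_p$. Let $\mathfrak L$ be its Lie subalgebra generated by the images of the $x_i$. If $\mathfrak L$ were nilpotent, it would have a finite basis. Then $\Lambda/p\Lambda$ would be spanned by the ordered monomials in this basis, and it would be finite-dimensional because the basis elements are nilpotent. Thus $\mathfrak L$ is not nilpotent. After renumbering the generators, there are therefore left-normed Lie commutators
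\[
w_j=[x_1,x_{i_2},\ldots,x_{i_j}]\in\Lambda_j\smallsetminus p\Lambda_j
\]
of arbitrarily large length $j$.

Taking the component of degree $1$ defines a homomorphism $\pi$ from $\Gamma$ onto $\Lambda_1\cong\Z^m$. Suppose that $g\in C$ satisfies $\pi(g)=ex_1$ with $e\ne0$. Then the group commutator $[g,g_{i_2},\ldots,g_{i_j}]$ lies in $C\le K$, and it is congruent to $1+ew_j$ modulo $\Lambda_{>j}$. Hence $ew_j\in p^j\Lambda_j$. Since $\Lambda_j$ is free abelian and $w_j\notin p\Lambda_j$, it follows that $p^j$ divides $e$. This is impossible for large $j$. So $\Lambda_1/\pi(C)$ is an infinite finitely generated abelian quotient of $\Gamma/C$, and the claim follows.

In particular $K$ has infinite index, since otherwise $C$ would have finite index. By Lemma~\ref{lem:coset}, $Q=\Gamma/C$ acts on $\U$ as required, and it has an orbit $\Omega$ on $\partial\U$ equivalent to the set of right cosets of $K$.

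It only remains to show that a $d$-generator subgroup $S\le\Gamma$ has finite orbits on $\Omega$. We have $S\le1+\Sigma$ for a finitely generated nilpotent subring $\Sigma$. Such a subring is additively spanned by finitely many products, so $\Sigma\subseteq\Lambda_{\le n}$ for some $n$. Consequently $S\cap K=S\cap K_n$, which has finite index in $S$. The same applies to every conjugate of $S$, and so all the orbits are finite.
\end{proof}

We can now prove Theorem~\ref{thm:example}, with some additional information.

\begin{Theorem}
For every prime $p$ and every $d\ge1$, there is a $(d+2)$-generator weakly branch Engel group $G=B\rtimes Q$ on the $p$-adic tree such that $B$ is a locally finite $p$-group, $Q$ maps onto $\Z$, and all $d$-generator subgroups of $G$ are nilpotent.
\end{Theorem}

\begin{proof}
Apply Proposition~\ref{prop:directed} to the group $Q$ and the orbit $\Omega$ of Proposition~\ref{prop:action}. The resulting group $G=B\rtimes Q$ is weakly branch and is generated by $d+2$ elements. Every $d$-generator subgroup $S$ of $Q$ is nilpotent and acts locally $p$-finitely on $B$. A $d$-generator subgroup of $G$ lies in $BS$ for such an $S$, so it is nilpotent by Lemma~\ref{lem:transfer}(i). Finally, Lemma~\ref{lem:transfer}(ii) gives $\Lc(G)=B\Lc(Q)=G$.
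\end{proof}

\section{Left Engel elements of arbitrary order}\label{sec:left}

Let $G$ be weakly branch, and suppose that $f\in\Lc(G)$ moves a vertex $v$. By \eqref{eq:conj}, Proposition~\ref{prop:cyclic} applies with $V=\Rist_G(v)$ and with $\ell$ equal to the length of the orbit of $v$ under $\langle f\rangle$. This gives the following more precise form of Theorem~\ref{thm:structure}.

\begin{Theorem}\label{thm:left}
Let $G$ be a weakly branch group with $\Lc(G)\ne1$. Then there is a unique prime $p$ for which the following hold:
\begin{enumerate}
\item $\langle\Lc(G)\rangle$ acts as a $p$-group on every level.
\item If $f\in\Lc(G)$ moves a vertex $v$ of level $n$, then every soluble or linear homomorphic image of $\Rist_G(n)$ is a $p$-group, and every element of $\Rist_G(v)$ commutes with $f^{p^a}$ for some $a$.
\item Every finite $p$-group embeds in every rigid vertex stabilizer of $G$.
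\end{enumerate}
\end{Theorem}

\begin{proof}
Let $f\in\Lc(G)$ move a vertex $v$ of level $n$, and let $p$ be the prime provided by Proposition~\ref{prop:cyclic}. Since $\Rist_G(n)$ is a direct product of conjugates of $\Rist_G(v)$, both assertions of (ii) hold for this $f$, $v$ and $p$. In particular, as finite groups are linear, $\Rist_G(k)$ acts as a $p$-group on every level for all $k\ge n$. These subgroups are non-trivial, so $p$ does not depend on the choice of $f$ and $v$. This proves (ii).

It also shows that every orbit of every left Engel element on the vertices has $p$-power length. So the image of $\Lc(G)$ in $G/\St_G(k)$ consists of $p$-elements. By Baer's theorem they lie in the Fitting subgroup, and hence they generate a $p$-group. This proves (i), which determines $p$ uniquely.

Every descendant $w$ of $v$ is moved by $f$, so $\Rist_G(w)$ has an element of order $p$ by Proposition~\ref{prop:cyclic}(ii). By transitivity, the same holds for every vertex $w$. We show by induction on $k$ that every $\Rist_G(w)$ contains a copy of $P_k$, the iterated wreath product of $k$ copies of $C_p$. For the inductive step, let $a\in\Rist_G(w)$ have order $p$, let $u$ be a vertex moved by $a$, and choose $P\le\Rist_G(u)$ isomorphic to $P_k$. By \eqref{eq:conj}, the subgroup $\langle P,a\rangle$ of $\Rist_G(w)$ is isomorphic to $P\wr C_p\cong P_{k+1}$. Since $P_k$ is a Sylow $p$-subgroup of the symmetric group of degree $p^k$, part (iii) follows.
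\end{proof}

From now on, $p$ denotes the prime of Theorem~\ref{thm:left}. The next lemma applies in particular when $f$ has finite order, which is the case treated in \cite[Theorem A]{FNT}. The choice of $w$ in its proof is that of a totally splitting orbit in the sense of \cite{FNT}.

\begin{Lemma}\label{lem:bounded}
Let $G$ be weakly branch, and let $f\in\Lc(G)$ move a vertex $v$. If $f^k$ fixes $\T_v$ pointwise for some $k\ge1$, then $\Rist_G(n)$ is a $p$-group for some $n$.
\end{Lemma}

\begin{proof}
Choose $w\in\T_v$ whose orbit under $\langle f\rangle$ has maximum length $\ell$. The orbit length of a descendant of $w$ is a multiple of $\ell$, and so equals $\ell$. Thus $f^\ell$ fixes $\T_w$ pointwise and centralizes $\Rist_G(w)$. By Proposition~\ref{prop:cyclic}(ii), $\Rist_G(w)$ is a $p$-group, and we take $n$ to be the level of $w$.
\end{proof}

\begin{proof}[Proof of parts \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:periodic}]
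Let $1\ne f\in\Lc(G)$.

(i) Choose a vertex $v$ moved by $f$ on a level whose rigid stabilizer is finitely generated. Then the direct factor $\Rist_G(v)$ is finitely generated, so it is centralized by some $f^{p^a}$. By Lemmas~\ref{lem:centralizer} and \ref{lem:bounded}, $\Rist_G(n)$ is a $p$-group for some $n$. Increasing $n$, we may assume that it is also finitely generated. By Lemma~\ref{lem:power} with $D=\Rist_G(n)$, some $f^{p^b}$ centralizes $\Rist_G(n)$. Then $f^{p^b}=1$ by Lemma~\ref{lem:centralizer}.

(ii) Here $\Lc(G)$ is a normal subgroup. Let $v$ be moved by $f$, and let $1\ne g\in\Rist_G(v)$. Since $[g,f]\ne1$, the last non-trivial term $c$ of the sequence $[g,_kf]$ lies in $\Lc(G)$. It has finite order by Proposition~\ref{prop:cyclic}(ii), so Lemma~\ref{lem:bounded} applies to $c$.
\end{proof}

Recall that a group $G$ acting on a regular tree is \emph{self-similar} if all sections of its elements belong to $G$. If it is \emph{weakly regular branch} over $K$, then it is weakly branch and, for every vertex $v$, it contains the group $K_v\cong K$ of automorphisms that act as elements of $K$ on $\T_v$ and trivially elsewhere.

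\begin{proof}[Proof of Corollary~\ref{cor:applications}]
(i) The finite subgroups of a virtually torsion-free group have bounded order, so this follows from Theorem~\ref{thm:left}(iii).

(ii) Suppose that $f\in\Lc(G)$ has an orbit of length $\ell\ge2$ containing a vertex $v$. The section of $f^\ell$ at $v$ lies in $G$, so $f^\ell$ normalizes $K_v$. By Proposition~\ref{prop:cyclic}(i), $K_v/K_v'$ is a $p$-group for some prime $p$, contrary to the hypothesis.

(iii) The conditions are necessary by Theorem~\ref{thm:left}(i). Conversely, if a countable Engel group $H$ is residually a finite $p$-group, then Theorem~\ref{thm:converse} applies to $Q=H\times\Z$ and yields a weakly branch Engel group containing $H$.
\end{proof}

\section{Right Engel elements}\label{sec:right}

By \cite[Theorem C]{FNT}, if a weakly branch group has a non-trivial right Engel element, then one of its rigid level stabilizers is an Engel group. Combining this with the previous section, we obtain the last part of Theorem~\ref{thm:periodic}.

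\begin{Theorem}\label{thm:right}
Let $G$ be a weakly branch group with $\Rc(G)\ne1$. Then, for some prime $p$, the group $G$ acts as a $p$-group on every level, and $\Rist_G(n)$ is an Engel $p$-group for some $n$.
\end{Theorem}

\begin{proof}
Since $\Rc(G)^{-1}\subseteq\Lc(G)$, Theorem~\ref{thm:left} provides a prime $p$. By the result just quoted, some $\Rist_G(n)$ is an Engel group. Being normal, it is contained in $\Lc(G)$, and it has an element of order $p$ by Theorem~\ref{thm:left}(iii). By Lemma~\ref{lem:bounded}, after increasing $n$ it is an Engel $p$-group.

Now let $1\ne f\in\Rc(G)$, let $M$ be its normal closure, and let $v$ be a vertex moved by $f$. For $a,b\in\Rist_G(v)$, the element $a^f$ commutes with $a$ and $b$, and so $[[f,a],b]=[a,b]$. It follows that $M$ contains $\Rist_G(w)'$ for every vertex $w$ whose level is at least that of $v$. These subgroups are non-trivial by Theorem~\ref{thm:left}(iii).

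Write $G_k=G/\St_G(k)$. By Baer's theorem and Theorem~\ref{thm:left}(i), the image of $M$ in $G_k$ is a $p$-subgroup of the hypercentre. It is therefore centralized by every element of $G_k$ of order prime to $p$.

Suppose that some $G_j$ is not a $p$-group. We may assume that $j$ is at least the level of $v$. Choose $x\in G_j$ of prime order $r\ne p$, a vertex $w$ of level $j$ moved by $x$, and $1\ne y\in M\cap\Rist_G(w)$. Take $k\ge j$ with $y\notin\St_G(k)$, and lift $x$ to an $r$-element $\tilde x$ of $G_k$. Then $\tilde x$ centralizes the image of $y$. This is impossible, because that image is non-trivial and only moves vertices of $\T_w$, whereas $\tilde x$ moves $w$.
\end{proof}

In particular, a branch group with a non-trivial right Engel element is a $p$-group. For weakly branch groups, Theorem~\ref{thm:converse} shows that no further restriction can be placed on the subgroups of $G$. Indeed, if $H$ acts faithfully on a rooted tree and as a $p$-group on every level, then $H\times\Z$ satisfies the hypothesis of that theorem, and the resulting group $G$ contains $H$ and has $1\ne N\subseteq\Rc(G)$.

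\end{document}
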